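\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf Short proofs for $(2k+1,2k+3)$-core partitions\\[4pt] with distinct parts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Yan, Qin, Jin and Zhou determined the number and the largest size of the $(2k+1,2k+3)$-core partitions with distinct parts. We give short proofs of both results. The number is obtained by reading a walk off the $(2k+2)$-abacus. The largest size, and the uniqueness of the partition attaining it, come from a term-by-term comparison in a sum of squares.

\section{Introduction}

A {\em partition} is a weakly decreasing sequence $\lambda=(\lambda_1,\ldots,\lambda_m)$ of positive integers, possibly empty. Its {\em size} $|\lambda|$ is the sum of its parts. In the Young diagram of $\lambda$, the {\em hook length} of a box counts that box, the boxes to its right in its row, and the boxes below it in its column. The hook lengths in the first column form the {\em $\beta$-set}
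\[
\beta(\lambda)=\{\lambda_i+m-i\mid 1\le i\le m\}.
\]
For instance, $\lambda=(4,3,1)$ has $\beta(\lambda)=\{6,4,1\}$. Every finite set of positive integers is the $\beta$-set of exactly one partition, and
\begin{equation}\label{size}
|\lambda|=\sum_{x\in\beta(\lambda)}x-\binom m2 .
\end{equation}

A {\em $t$-core} is a partition with no hook length divisible by $t$, and an {\em $(s,t)$-core} is both an $s$-core and a $t$-core. For coprime $s$ and $t$, Anderson \cite{And} counted the $(s,t)$-cores, and Olsson and Stanton \cite{OS} found the largest one. The study of cores with distinct parts goes back to Amdeberhan \cite{Amd}, and the case $t=s+1$ was settled by Straub \cite{Str} and Xiong \cite{Xiong}.

This paper concerns the next case, $t=s+2$. The two formulas below were conjectured by Straub \cite{Str}, the first also by Amdeberhan \cite{Amd}. Both theorems are due to Yan, Qin, Jin and Zhou \cite{YQJZ}.

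\begin{theorem}\label{th1}
Let $s=2k+1$ with $k\ge0$. There are exactly $2^{s-1}=4^k$ partitions with distinct parts that are $(s,s+2)$-cores.
\end{theorem}

\begin{theorem}\label{th2}
Let $s=2k+1$ with $k\ge0$. Among the $(s,s+2)$-cores with distinct parts there is a unique one of largest size, and that size is
\[
\frac{k(k+1)(k+2)(5k+11)}{24}=\frac{(s^2-1)(s+3)(5s+17)}{384}.
\]
\end{theorem}

Several other proofs of Theorem \ref{th1} are known. Zaleski and Zeilberger \cite{ZZ} use recurrences, and Aydemir \cite{Ay2} obtains it from a more general generating function. Closest to ours are the proofs of Baek, Nam and Yu \cite{BNY} and Paramonov \cite{Par}, who cut Anderson's poset into pieces, reflect a piece, and reassemble the result to obtain a lattice path. The reflection idea is theirs, and our walk is in essence the path of \cite{BNY} with one extra step. Our simplification is to read the walk directly off the $(s+1)$-abacus, so that the poset and its dissection are not needed. An abacus with the middle modulus was used in a similar way for $(s,s+d,s+2d)$-cores by Cho, Huh and Sohn \cite{CHS}.

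The proof of Theorem \ref{th2} in \cite{YQJZ} narrows down the candidates by a series of exchange arguments and then compares the remaining families. The short argument in \cite{ZZ} assumes that the answer is a polynomial of bounded degree. Aydemir \cite{Ay1} has found the largest size for all coprime pairs, by a much longer analysis of runs of abacus columns. We use instead the classical quadratic formula for the size of an $s$-core \cite{GKS}, written in terms of the $s$-set of Fayers \cite{Fay}. The new observation is that, once the $s$-set is sorted, a single partition maximizes all of its consecutive differences at the same time.

\section{Proof of Theorem \ref{th1}}

Throughout the paper, $\N=\{0,1,2,\ldots\}$ and $s=2k+1$. The only result we quote is the standard description of cores by their $\beta$-sets; see \cite[Section 2.7]{JK} for (i), while (ii) is immediate from the definition of $\beta(\lambda)$.

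\begin{lemma}\label{beta}
{\rm (i)} A partition $\lambda$ is a $t$-core if and only if $x-t\in\beta(\lambda)$ whenever $x\in\beta(\lambda)$ and $x\ge t$.

\noindent{\rm (ii)} It has distinct parts if and only if $\beta(\lambda)$ contains no two consecutive integers.
\end{lemma}

Call a finite set $B\subset\N$ {\em admissible} if it contains $0$, contains no two consecutive integers, and for each $x\in B$ contains those of $x-s$ and $x-s-2$ that are nonnegative. By Lemma \ref{beta}, the map
\[
\lambda\mapsto\{0\}\cup\{x+1\mid x\in\beta(\lambda)\}
\]
is a bijection from the $(s,s+2)$-cores with distinct parts to the admissible sets.

Put $n=s+1=2k+2$. For $a,b\in\N$, write $a\sim b$ if $|a-b|=1$ or $a=b=0$. A {\em height function} is a map $h\colon\N\to\N$ such that $h(0)$ is odd and, for all $x\in\N$,
\begin{equation}\label{height}
h(x+n)=\max\{h(x)-1,0\}\qquad\mbox{and}\qquad h(x)\sim h(x+1).
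\end{equation}

\begin{lemma}\label{bij}
The map $h\mapsto B_h=\{x\in\N\mid h(x)\mbox{ is odd}\}$ is a bijection from the height functions to the admissible sets.
\end{lemma}

\begin{proof}
Let $h$ be a height function. By (\ref{height}), the set $B_h$ is finite and contains no two consecutive integers, and $0\in B_h$ by definition. Let $x\in B_h$. If $x\ge n$, then $h(x-n)=h(x)+1$ is even and positive, so $h$ is odd at each nonnegative neighbour of $x-n$. These neighbours are $x-s$ and $x-s-2$. If $x<n$, the only case to check is $x-s=0$, and $0\in B_h$. Thus $B_h$ is admissible.

Along $x,x+n,x+2n,\ldots$ the function $h$ drops by $1$ at each step until it reaches $0$. Hence $h$ is recovered from $B=B_h$ by
\begin{equation}\label{inverse}
h(x)=\min\{j\in\N\mid x+in\notin B\mbox{ for all }i\ge j\},
\end{equation}
and the map is injective.

Now let $B$ be any admissible set and define $h$ by (\ref{inverse}). The first condition in (\ref{height}) is clear. For $x\in\N$, if $x+n\in B$ then $x+1=x+n-s\in B$, so $x\notin B$. If $x+2n\in B$ then $x\in B$, because $2n=s+(s+2)$. So, going down from the largest element of $B$ in a residue class modulo $n$, the nonnegative members of the class are alternately in and out of $B$. This says that $B=\{x\mid h(x)\mbox{ is odd}\}$. In particular, $h(0)$ is odd.

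It remains to show that $h(x)\sim h(y)$ when $|x-y|=1$. We may assume that $j=h(x)\ge h(y)$ and $j\ge1$, so that $x+(j-1)n\in B$. Its neighbour $y+(j-1)n$ is not in $B$, so $h(y)\ne j$. If $j\ge2$, subtracting $s$ or $s+2$ from $x+(j-1)n$ gives $y+(j-2)n\in B$, so $h(y)\ge j-1$. Hence $h(y)=j-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The map $a\mapsto\max\{a-1,0\}$ preserves the relation $\sim$. So a height function is the same thing as a sequence
\[
h(0)\sim h(1)\sim\cdots\sim h(n)\qquad\mbox{with $h(0)=c$ odd and $h(n)=c-1$},
\]
extended to $\N$ by the first condition in (\ref{height}).

Fold $\Z$ onto $\N$ by setting $f(z)=z$ for $z\ge0$ and $f(z)=-1-z$ for $z<0$. Then $f(z-1)$ and $f(z+1)$ are exactly the two numbers $b$ with $b\sim f(z)$. Therefore each sequence $c=h(0)\sim\cdots\sim h(n)$ is the image under $f$ of a unique walk $c=z_0,z_1,\ldots,z_n$ with steps $\pm1$, and every such walk occurs. The condition $h(n)=c-1$ means that $z_n$ is $c-1$ or $-c$, and only $z_n=-c$ is possible since $n$ is even. There are $\binom{2k+2}{k+1+c}$ walks of length $2k+2$ from $c$ to $-c$. By Lemma \ref{bij} and the symmetry of the binomial coefficients, the number we seek is
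\[
\sum_{c>0,\ c\ \mathrm{odd}}\binom{2k+2}{k+1+c}
=\frac12\sum_{j\equiv k\ (\mathrm{mod}\ 2)}\binom{2k+2}{j}=2^{2k}.\qedhere
\]
\end{proof}

For example, the $(5,7)$-core $(4,3,1)$ has admissible set $\{0,2,5,7\}$. Its heights $h(0),\ldots,h(6)$ are $1,2,1,0,0,1,0$, and they unfold to the walk $1,2,1,0,-1,-2,-1$.

\section{Proof of Theorem \ref{th2}}

Let $\lambda$ be an $s$-core. In each residue class modulo $s$, take the least nonnegative integer that is not in $\beta(\lambda)$, and list these $s$ numbers as
\[
0=v_0<v_1<\cdots<v_{2k}.
\]
Up to a translation, this is the $s$-set of \cite{Fay}. By Lemma \ref{beta}, if $v_i\equiv r\pmod s$ with $0\le r<s$, then the elements of $\beta(\lambda)$ in this class are $r,r+s,\ldots,v_i-s$. So the $v_i$ determine $\lambda$.

The first lemma says that the size of $\lambda$ is measured by the variance of the $v_i$. It is a form of the formula in \cite{GKS}, and we include its proof.

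\begin{lemma}\label{var}
For an $s$-core $\lambda$, put $\bar v=\frac1s\sum_iv_i$. Then
\[
2|\lambda|+\frac{k(k+1)}3=\frac1s\sum_iv_i^2-\bar v^2=\frac1{s^2}\sum_{i<j}(v_j-v_i)^2 .
\]
\end{lemma}

\begin{proof}
The progression $r,r+s,\ldots,v_i-s$ has $(v_i-r)/s$ terms, and its sum is $(v_i^2-r^2)/(2s)-(v_i-r)/2$. Adding over all classes, we find that $\lambda$ has $m=\bar v-k$ parts and, by (\ref{size}),
\[
2|\lambda|=\frac1s\sum_iv_i^2-\frac1s\sum_{r=0}^{2k}r^2-sm-m(m-1).
\]
Here $sm+m(m-1)=m(m+2k)=\bar v^2-k^2$ and $\frac1s\sum_rr^2=k^2+k(k+1)/3$. This gives the first equality. The second follows by expanding the squares.
\end{proof}

\begin{lemma}\label{gaps}
If $\lambda$ is an $(s,s+2)$-core with distinct parts, then
\[
v_{i+1}-v_i\le
\begin{cases}
2&\mbox{for }0\le i<k,\\
s+2&\mbox{for }k\le i<2k.
\end{cases}
\]
\end{lemma}

\begin{proof}
Call an element of $\N\setminus\beta(\lambda)$ a {\em gap}. Since $\beta(\lambda)$ contains no two consecutive integers, successive gaps differ by at most $2$. As $0$ is a gap, the first $k+1$ gaps are at most $2k<s$, so each is the least in its residue class. They are therefore $v_0,\ldots,v_k$, which proves the first bound.

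Now let $i<2k$. The residues of $v_0,\ldots,v_i$ form a nonempty proper subset of $\Z/s\Z$. Since $s$ is odd, this subset is not closed under adding $2$, so $v_b\equiv v_a+2\pmod s$ for some $a\le i<b$. Because $v_a$ is a gap and $\lambda$ is an $(s+2)$-core, $v_a+s+2$ is a gap. It lies in the class whose least gap is $v_b$. Hence $v_{i+1}-v_i\le v_b-v_a\le s+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\kappa_k$ be the partition with
\[
\beta(\kappa_k)=\{2i-1+js\mid 1\le i\le k,\ 0\le j\le i\};
\]
this is the extremal partition found in \cite{YQJZ}. Subtracting $s$ changes the pair $(i,j)$ to $(i,j-1)$, and subtracting $s+2$ changes it to $(i-1,j-1)$. The result stays in the set unless it is negative. The residues $1,3,\ldots,s-2$ are pairwise nonadjacent modulo $s$, so no two elements are consecutive. By Lemma \ref{beta}, $\kappa_k$ is an $(s,s+2)$-core with distinct parts.

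Since $2i-1+(i+1)s=2k+i(s+2)$, the numbers $v_0,\ldots,v_{2k}$ of $\kappa_k$ are
\begin{equation}\label{extremal}
0,\ 2,\ \ldots,\ 2k,\quad 2k+(s+2),\ 2k+2(s+2),\ \ldots,\ 2k+k(s+2).
\end{equation}
They attain every bound in Lemma \ref{gaps}. Hence, for any $(s,s+2)$-core $\lambda$ with distinct parts, each difference $v_j-v_i$ with $i<j$ is at most the corresponding difference for $\kappa_k$. Lemma \ref{var} now gives $|\lambda|\le|\kappa_k|$. Equality forces all the differences to agree, and then $\lambda=\kappa_k$ because $v_0=0$ for both.

To compute $|\kappa_k|$, subtract $2k$ from the numbers (\ref{extremal}), which does not change their variance. They become $0$, $-2j$ and $(2k+3)j$ for $1\le j\le k$. These have mean $k(k+1)/2$ and mean square $\bigl(4+(2k+3)^2\bigr)k(k+1)/6$. By Lemma \ref{var},
\begin{align*}
|\kappa_k|&=\frac{\bigl(4+(2k+3)^2\bigr)k(k+1)}{12}-\frac{k^2(k+1)^2}{8}-\frac{k(k+1)}{6}\\
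&=\frac{k(k+1)(k+2)(5k+11)}{24}.
\end{align*}
Putting $k=(s-1)/2$ gives the expression in $s$.
\end{proof}

\end{document}
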